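\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\defeq{\coloneqq}
\newcommand\T[2]{\mathrm{T}_{#1}{#2}}
\newcommand\aInt{\hat{\alpha}}
\newcommand\aExt{\check{\alpha}}
\newcommand\bInt{\hat{\beta}}
\newcommand\bExt{\check{\beta}}
\newcommand\nInt{\hat{\nu}}
\newcommand\nExt{\check{\nu}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\St{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\Fam{\mathfrak{A}}
\newcommand\Mat{\mathsf{M}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
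\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Gram's relation, Steinberg valuations, and mixed flag-angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman, Manecke, and Sanyal showed that, for every cone angle, the interior
angle sums of polytopes obey no linear relation other than Gram's. We remove
all hypotheses on how tangent cones are measured: every linear relation among
the tangent cones of $d$-polytopes is a sum of Gram relations on faces, and it
is determined by its vertex terms.

We then find all linear relations among mixed flag-angles, in which each step
of a chain of faces is unweighted or carries an interior or exterior angle for
a cone angle of its own. This unifies the Bayer--Billera theorem on
flag-vectors with its known counterpart for flag-angles. Finally, we show that
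all polynomial relations among interior flag-angles, and all among exterior
flag-angles, follow from the linear ones.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Exactly one linear equation ties together the face numbers of $d$-dimensional
convex polytopes, namely the Euler--Poincar\'e relation. If faces are weighted
by their solid angles, the same is true of Gram's relation;
see~\cite{Hohn} and~\cite[Ch.~8 and~14]{Grunbaum}. In this paper we determine
which relations occur when a face may be weighted by \emph{any} function of the
local geometry of the polytope at that face.

Throughout, $d \ge 2$, cones are convex and polyhedral, faces are nonempty, and
functions are real-valued. For a cone $C \subseteq \R^d$ we write $\lin C$ for
its linear span, $C^\perp$ for the orthogonal complement of that span, $C^\vee$
for its polar, and $\ell(C)$ for the dimension of its lineality space. The
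\Def{tangent cone} of a polyhedron $G$ at a face $F$ is
$\T{F}{G} \defeq \cone(G-F)$. Projecting it orthogonally along its lineality
space gives the pointed \Def{transverse cone} $G/F$.

A \Def{valuation} on a subspace $L$ is a function $\psi$ on the cones in $L$
with $\psi(C \cup C') + \psi(C \cap C') = \psi(C) + \psi(C')$ whenever
$C \cup C'$ is convex. It is \Def{simple} if it vanishes on cones that do not
span $L$. A \Def{cone angle} is a simple valuation $\alpha$ on $\R^d$ with
$\alpha(\R^d)=1$, the basic example being the normalized solid angle $\nu$. The
\Def{interior} and \Def{exterior angles} of $G$ at $F$ are
\[
  \aInt(F,G) \ \defeq \ \alpha\bigl(G/F + (G/F)^\perp\bigr)
  \qquad\text{and}\qquad
  \aExt(F,G) \ \defeq \ \alpha\bigl((G/F)^\vee\bigr) \, .
\]
Every polytope $G$ of positive dimension satisfies
\begin{equation}\label{eqn:global}
  \sum_{F \subseteq G} (-1)^{\dim F} = 1 \, , \qquad
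  \sum_{F \subseteq G} (-1)^{\dim F} \aInt(F,G) = 0 \, , \qquad
  \sum_{v \text{ vertex}} \aExt(v,G) = 1 \, .
\end{equation}
The middle equation is \Def{Gram's relation}; for general cone angles
see~\cite{PS67,BMS}. Let $\aInt_i(P)$ and $\aExt_i(P)$ be the angle sums over the
$i$-faces of a $d$-polytope $P$. Backman, Manecke, and
Sanyal~\cite[Thm.~1.1]{BMS} proved that for every cone angle the last two
equations in~\eqref{eqn:global} are the only linear relations among the
$\aInt_i$ and among the $\aExt_i$, respectively. Earlier, Camenga~\cite{Camenga}
had found the joint relations among the $\nInt_i$ and the face numbers $f_i$.
For simplicial polytopes, which we do not treat, see also
Manecke~\cite{Manecke}.

These results concern a few prescribed functions of the tangent cones. We call
an arbitrary function $\phi$ on the $d$-dimensional cones in $\R^d$ a
\Def{local relation} if
\[
  \sum_{F \subseteq P} \phi(\T{F}{P}) \ = \ 0
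  \qquad \text{for all $d$-polytopes } P \subset \R^d \, .
\]
The summand $F=P$ accounts for a constant term. Many local relations arise by
applying Gram's relation to the faces $G$ of $P$, with a valuation that may
depend on $\T{G}{P}$. To be precise, choose for every $d$-dimensional cone $D$
with $\ell(D) \ge 1$ a simple valuation $\psi_D$ on the lineality space of $D$,
and put
\begin{equation}\label{eqn:gramsum}
  \phi(C) \ \defeq \ (-1)^{\ell(C)} \sum_{G \ne \{0\}} \psi_{\T{G}{C}}(G) \, ,
\end{equation}
where $G$ runs over the nonzero faces of $C$. We call such a function a
\Def{Gram sum}. Our first result says that nothing else occurs.

\begin{thm}\label{thm:local}
  \begin{enumerate}
    \item[\rm (i)] The local relations are precisely the Gram sums.
    \item[\rm (ii)] A local relation that vanishes on all pointed cones is zero.
  \end{enumerate}
\end{thm}

No additivity, invariance, or regularity is assumed of $\phi$. Part~(ii) alone
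implies \cite[Thm.~1.1]{BMS}, since~\eqref{eqn:global} can be used to remove the
vertex term from any relation. It also yields all relations among the sums of
arbitrary valuations, one for each dimension (Corollary~\ref{cor:val}), and, for
every cone angle, all joint relations among $f_i$, $\aInt_i$, and $\aExt_i$
(Corollary~\ref{cor:joint}). The proof in~\cite{BMS} tests relations on
zonotopes. That cannot work here, because the angle sums of a zonotope do not
depend on the cone angle. In Section~\ref{sec:local} we instead compare
polytopes whose normal fans differ inside a single cone.

The second part of the paper concerns chains of faces. Bayer and
Billera~\cite{BB} determined the linear relations among the numbers of such
chains. In~\cite[Thm.~1.4]{BMS} the same was done for chains weighted by the
interior angles of one cone angle, and for chains weighted by its exterior
angles. We allow all of these weights at once. Put $\zeta(F,G) \defeq 1$.

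\begin{definition}\label{def:mixed}
  Let $\Fam$ be a family of $q \ge 0$ cone angles. For
  $S = \{i_1 < \dots < i_k\} \subseteq \{0,\dots,d-1\}$ and \Def{labels}
  $g_1,\dots,g_k$ taken from the symbols $\zeta$, $\aInt$, $\aExt$ with
  $\alpha \in \Fam$, the associated \Def{mixed flag-angle} of a $d$-polytope
  $P$ is
  \[
    \sum_{F_1 \subset \dots \subset F_k}
    g_1(F_1,F_2)\, g_2(F_2,F_3) \cdots g_k(F_k,P) \, ,
    \qquad \dim F_j = i_j \, .
  \]
  For $S=\varnothing$ it is $1$. The $j$-th step has \Def{length}
  $i_{j+1}-i_j$, where $i_{k+1} \defeq d$. A mixed flag-angle is \Def{reduced}
  if $0 \notin S$, no step of length one has a label $\aExt$, and no step of
  even length has the label $\zeta$.
\end{definition}

Constant labels give the flag numbers $f_S$ and the interior and exterior
flag-angles $\aInt_S$ and $\aExt_S$ of~\cite{BMS}. Linear relations among mixed
flag-angles are obtained by applying~\eqref{eqn:global} to the lowest face of a
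chain, or by applying to one of its steps the identities
\begin{equation}\label{eqn:step}
  \aInt(F,G) + \aExt(F,G) = 1 \ \ (F \text{ a facet of } G) \, , \qquad
  \sum_{F \subseteq H \subseteq G} (-1)^{\dim H} = 0 \ \ (F \subsetneq G) \, .
\end{equation}

\begin{thm}\label{thm:mixed}
  The relations~\eqref{eqn:global} and~\eqref{eqn:step} express every mixed
  flag-angle as a linear combination of reduced ones. For all $d$ and $q$ there
  is a family of $q$ cone angles whose reduced mixed flag-angles are linearly
  independent functions on $d$-polytopes. Hence~\eqref{eqn:global}
  and~\eqref{eqn:step} generate all linear relations that hold for every
  family. The number of reduced mixed flag-angles is the coefficient of
  $t^{d-1}$ in
  \[
    \frac{1+t}{1-(q+1)t-(2q+1)t^2-qt^3} \, .
  \]
\end{thm}

For $q=0$ these are Fibonacci numbers and the statement is the theorem of Bayer
and Billera. For $q=1$ and $d=2,3,4,5$ we get $3,9,28,86$ independent
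invariants, whereas the $\aInt_S$ alone provide $2^{d-1}$.

A particular family may satisfy further relations, as $\{\nu\}$ does, and we
determine these as well. In Section~\ref{sec:steinberg} we show that any two
cone angles differ by convolution with \emph{Steinberg valuations}, which are
simple and vanish on cones containing a line. So every combination of mixed
flag-angles can be expanded into words in which one fixed interior angle
alternates with Steinberg valuations. Theorem~\ref{thm:normal} shows that words
with different step lengths never cancel. For \emph{every} family, this reduces
the validity of a relation to pointwise identities that do not involve
polytopes. As an application, Corollary~\ref{cor:even} identifies the cone
angles for which the flag-vector is a linear function of the interior
flag-angles.

Our last result strengthens \cite[Thms.~1.1 and~1.4]{BMS} from linear to
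polynomial relations. It is proved in Section~\ref{sec:poly}.

\begin{thm}\label{thm:poly}
  Let $\alpha$ be a cone angle. The vectors $(\aInt_S(Z))_S$ of $d$-dimensional
  zonotopes $Z$ are Zariski dense in the affine hull of the vectors
  $(\aInt_S(P))_S$ of all $d$-polytopes $P$. Thus the ideal of polynomial
  relations among the interior flag-angles is generated by the linear
  relations. The same holds for exterior flag-angles, and for the vectors
  $(\aInt_i)_i$ and $(\aExt_i)_i$.
\end{thm}

\section{Normal fans and local relations}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. We write $[C]$ for the
indicator function of $C$. By results of Volland~\cite{Volland} and
Groemer~\cite{Groemer}, a valuation on $L$ extends to a linear functional on the
span of the functions $[C]$, $C \subseteq L$. If it is simple, this functional
kills every function that is zero almost everywhere in $L$. We also need the
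conical Brianchon--Gram identity
\begin{equation}\label{eqn:BG}
  \sum_{F \subseteq G} (-1)^{\dim F} [\T{F}{G}] \ = \ [\{0\}] \, ,
\end{equation}
valid for every polytope $G$. For all of this see~\cite[Sect.~2]{BMS}; related
identities for arbitrary valuations are in Schneider~\cite{Schneider}.

Let $\Sigma$ be a fan whose support is a pointed cone $D$. We call $\Sigma$ an
\Def{inner subdivision} of $D$ if it contains all proper faces of $D$. Its
remaining cones meet $\relint D$ and are called \Def{interior}. As usual,
$\Sigma$ is \Def{regular} if its maximal cones are the domains of linearity of a
convex piecewise linear function on $D$.

\begin{lem}\label{lem:isolate}
  Let $Q \ne \{0\}$ be a pointed cone and $M \supsetneq \lin Q$ a subspace.
  There is a regular inner subdivision of a pointed cone $D$ with $\lin D = M$
  in which $Q$ is interior and all other interior cones have larger dimension.
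\end{lem}
\begin{proof}
  Write $Q = \cone(Q')$ for a polytope $Q'$ in an affine hyperplane
  $H \not\ni 0$ of $M$. Identify $H$ with a direct sum $X \oplus Y$ of vector
  spaces so that $Q' \subset X$ has the origin in its interior. Then
  $\dim Y \ge 1$. Let $\Delta \subset Y$ be a simplex with the origin in its
  interior and let $R = \conv(Q' \cup \Delta)$ be the free sum. In this proof
  we admit empty faces. The proper faces of $R$ are the joins
  $\conv(F \cup \tau)$ of proper faces $F \subset Q'$ and
  $\tau \subset \Delta$. The gauge function of $\Delta$, applied to the
  $Y$-coordinate, is convex on $R$, and its domains of linearity are the joins
  of $Q'$ with the facets of $\Delta$. So the cells of the induced subdivision
  are the proper faces of $R$ and the joins of $Q'$ with the proper faces of
  $\Delta$. Now take cones over all cells.
\end{proof}

\begin{lem}\label{lem:complete}
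  Let $\Sigma$ be a regular inner subdivision of a pointed $d$-dimensional cone
  $D$ and let $u$ be an interior point of $D$. Then $\Sigma$, together with the
  cones $E - \R_{\ge0}\,u$ for the proper faces $E$ of $D$, is the normal fan of
  a $d$-polytope.
\end{lem}
\begin{proof}
  A convex function inducing $\Sigma$ is the support function of a polyhedron
  $Y$ with normal fan $\Sigma$ and recession cone $D^\vee$. Since
  $\langle u,\cdot\rangle$ is negative on $D^\vee \setminus \{0\}$, the set
  $P = \{x \in Y : \langle u,x\rangle \ge -t\}$ is bounded. For large $t$, the
  hyperplane $\langle u,x\rangle = -t$ misses the bounded faces of $Y$ and cuts
  through the relative interior of each unbounded face. The normal cones of the
  unbounded faces are the cones of $\Sigma$ in the boundary of $D$, that is, the
  proper faces $E$ of $D$. Each of them gives one new face of $P$, with normal
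  cone $E - \R_{\ge0}\,u$.
\end{proof}

Let $K_j$ be the vector space with a basis element $e_N$ for each pointed
$j$-dimensional cone $N \subset \R^d$. Fix a positive side of every linear
hyperplane. For a $(d-1)$-dimensional cone $E$, let $\varepsilon_E(x) = \pm1$
record the side of $\lin E$ on which a point or cone $x$ lies. Define
$\partial : K_d \to K_{d-1}$ by
$\partial e_N \defeq \sum_E \varepsilon_E(N)\, e_E$, where $E$ runs over the
facets of $N$. For a $d$-polytope $P$, let $z(P) \in K_d$ be the sum of the
maximal cones of its normal fan.

\begin{prop}\label{prop:cycles}
  Every element of $\ker\partial$ is a linear combination of elements $z(P)$.
\end{prop}
\begin{proof}
  We begin with the usual coning argument. Let
  $z = \sum_N c_N e_N \in \ker\partial$, and choose $w$ outside the facet
  hyperplanes of the finitely many $N$ with $c_N \ne 0$. Put
  $E_w \defeq E + \R_{\ge0}\,w$. Applying
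  $e_E \mapsto \varepsilon_E(w)\, e_{E_w}$ to $\partial z = 0$ shows that
  $z = \sum_N c_N z_N$, where
  \[
    z_N \ \defeq \ e_N + \sum_{E \text{ visible}} e_{E_w}
    - \sum_{E \text{ not visible}} e_{E_w} \, .
  \]
  Here a facet $E$ of $N$, given by an inequality $a_E(x) \ge 0$, is visible if
  $a_E(w) < 0$.

  If all facets are visible, then $u=-w$ is interior to $N$, and
  Lemma~\ref{lem:complete} for the trivial subdivision of $N$ gives
  $z_N = z(P)$ for some $P$.

  Otherwise $-w \notin N$, so $D = N + \R_{\ge0}\,w$ is pointed. It is the
  projection of the pyramid
  \[
    \tilde N \ \defeq \ N \times \{0\} + \R_{\ge0}\,(w,1) \ = \
    \{(x,t) : t \ge 0, \ a_E(x) \ge t\,a_E(w) \text{ for all } E\} \, .
  \]
  No facet of $\tilde N$ is vertical. The lower facets project to $N$ and to
  the $E_w$ with $E$ visible, and the upper facets project to the other $E_w$.
  This gives two regular subdivisions of $D$. The preimage of a proper face of
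  $D$ is a face of $\tilde N$ that lies in a facet. It therefore projects
  injectively and belongs to both the lower and the upper hull. Hence both
  subdivisions are inner. Applying Lemma~\ref{lem:complete} to both with the
  same $u$, we find polytopes with $z_N = z(P_1) - z(P_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  We first prove (ii). The tangent cones of a polytope are the polars of its
  normal cones. Let $\Sigma$ be a regular inner subdivision of a pointed
  $d$-dimensional cone $D$. Comparing the polytopes that
  Lemma~\ref{lem:complete} provides for $\Sigma$ and for the trivial
  subdivision, we see that every local relation satisfies
  \begin{equation}\label{eqn:split}
    \phi(D^\vee) \ = \ \sum_{N \in \Sigma \text{ interior}} \phi(N^\vee) \, .
  \end{equation}
  Every $d$-dimensional cone is $Q^\vee$ for a pointed cone $Q$, and by
  assumption $\phi(Q^\vee)=0$ if $\dim Q = d$. Lemma~\ref{lem:isolate} with
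  $M=\R^d$, equation~\eqref{eqn:split}, and downward induction on $\dim Q$ give
  $\phi(Q^\vee)=0$ for all $Q \ne \{0\}$. Evaluating the relation on any
  polytope now gives $\phi(\R^d)=0$.

  For (i), let $\phi$ be as in~\eqref{eqn:gramsum}. The faces of $\T{F}{P}$ are
  the cones $\T{F}{G}$ with $F \subseteq G \subseteq P$, so
  \[
    \sum_F \phi(\T{F}{P}) \ = \ \sum_{\dim G \ge 1} \ \sum_{F \subseteq G}
    (-1)^{\dim F} \psi_{\T{G}{P}}(\T{F}{G}) \, .
  \]
  Each inner sum vanishes by~\eqref{eqn:BG}. Thus Gram sums form a vector space
  of local relations.

  Conversely, let $\phi$ be a local relation that vanishes on all cones with
  $\ell > k$, where $1 \le k \le d$. For $\ell(D)=k$, let $\psi_D$ be
  $(-1)^k\phi(D)$ times the normalized solid angle on the lineality space of
  $D$, and let $\psi_D=0$ otherwise. The resulting Gram sum agrees with $\phi$
  on all cones with $\ell \ge k$. After subtracting such Gram sums for
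  $k=d,\dots,1$, we may assume that $\phi$ is supported on pointed cones.

  Now the functional $e_N \mapsto \phi(N^\vee)$ kills every $z(P)$. By
  Proposition~\ref{prop:cycles} it equals $\lambda \circ \partial$ for a
  functional $\lambda$ on $K_{d-1}$. A $d$-dimensional cone with $\ell=1$ has
  the form $E^\vee$, with $E$ pointed of dimension $d-1$, and its lineality
  space is the line $E^\perp$. For the two rays $\rho$ in this line put
  $\psi_{E^\vee}(\rho) \defeq \varepsilon_E(-\rho)\,\lambda(e_E)$. The two values
  are opposite, so they define a simple valuation that vanishes on the whole
  line. Let all other $\psi_D$ be zero. The associated Gram sum vanishes on
  cones that are not pointed. If $C=N^\vee$ is pointed, then its rays $\rho$ are
  the outer normals of the facets $E$ of $N$, and $\T{\rho}{C}=E^\vee$. So the
  Gram sum takes the value
  $\sum_E \varepsilon_E(N)\lambda(e_E) = \phi(C)$ at $C$.
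\end{proof}

Let $\chi$ be the Euler valuation: $\chi(C)=(-1)^{\dim C}$ if $C$ is a subspace
and $\chi(C)=0$ otherwise.

\begin{cor}\label{cor:val}
  Let $\psi_0,\dots,\psi_d$ be valuations on $\R^d$, not necessarily simple.
  Then $\sum_F \psi_{\dim F}(\T{F}{P})=0$ for all $d$-polytopes $P$ if and only
  if there is a valuation $\psi$ with $\psi(\{0\})=0$ such that
  $\psi_{\ell(C)}(C) = (-1)^{\ell(C)}\psi(C)$ for all $d$-dimensional cones $C$.
\end{cor}
\begin{proof}
  Sufficiency is~\eqref{eqn:BG}. For necessity, put
  $\psi = \psi_0 - \psi_0(\{0\})\chi$. The local relations
  $\psi_{\ell(C)}(C)$ and $(-1)^{\ell(C)}\psi(C)$ agree on pointed cones, hence
  everywhere by Theorem~\ref{thm:local}(ii).
\end{proof}

\begin{cor}\label{cor:joint}
  Let $d \ge 3$ and let $\alpha$ be a cone angle. A basis for the affine
  relations among $f_i,\aInt_i,\aExt_i$, $0 \le i<d$, on $d$-polytopes consists
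  of the three relations~\eqref{eqn:global}, the relation
  $\aInt_{d-1}+\aExt_{d-1}=f_{d-1}$, and
  \begin{enumerate}
    \item[\rm (a)] $\aInt_{d-1}=\aExt_{d-1}$, provided that $\alpha$ is
      $\frac12$ on every halfspace;
    \item[\rm (b)] $\aInt_{d-2}+\aExt_{d-2}=\frac12 f_{d-2}$, provided that
      $\alpha(C+C^\perp)+\alpha(C^\vee)=\frac12$ for every pointed
      $2$-dimensional cone $C$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Use~\eqref{eqn:global} to remove $f_0,\aInt_0,\aExt_0$ from a given relation.
  Let $a,b,c$ be the remaining coefficients of
  $\aInt_{d-n},\aExt_{d-n},f_{d-n}$, where $1 \le n<d$. By
  Theorem~\ref{thm:local}(ii), the relation holds if and only if its constant
  term is zero and, for every $n$ and every $n$-dimensional subspace $L$, the
  valuation
  \[
    \eta(C) \ \defeq \ a\,\alpha(C+L^\perp)+b\,\alpha(C^\vee)+c
  \]
  on $L$ vanishes on the pointed cones spanning $L$. For $n=1$, the two angles
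  add up to $1$ and are interchanged by $C \mapsto -C$. This gives the two
  relations listed for facets.

  Let $n \ge 2$. By Lemma~\ref{lem:isolate} with $\dim M=\dim Q+1$ and downward
  induction, $\eta$ vanishes on all nonzero pointed cones in $L$. A halfspace
  of a subspace is a union of orthants with a common ray, so $\eta$ vanishes on
  it by inclusion--exclusion. Hence the values of $\eta$ along a complete flag
  of subspaces of $L$ alternate in sign and have equal absolute value. These
  values are $b+c,c,\dots,c,a+c$. For $n\ge3$ this forces $a=b=c=0$. For $n=2$
  it forces $a=b=-2c$, which is~(b).
\end{proof}

\section{Cone angles and Steinberg valuations}\label{sec:steinberg}

In this section we describe all cone angles in terms of a single one. Let
$\A=\A_0\oplus\dots\oplus\A_d$ be the space of functions on pointed cones in
$\R^d$, graded by dimension. We write $g^{(n)}$ for the component of $g$ in
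$\A_n$. The \Def{convolution}
\[
  (g*h)(C) \ \defeq \ \sum_{F \text{ face of } C} g(F)\,h(C/F)
\]
makes $\A$ a graded associative algebra, whose unit $\delta$ is $1$ on $\{0\}$
and zero elsewhere. This is the incidence algebra calculus of
McMullen~\cite{McM75,McM89} and~\cite[Sect.~4]{BMS}, carried out for all cones at
once. The same product underlies the local Euler--Maclaurin formulas
of~\cite{BV,GPZ}.

The map $g \mapsto \overline g \defeq \sum_n(-1)^n g^{(n)}$ is an automorphism of
$\A$. Put $C^\circ \defeq C^\vee\cap\lin C$ and $g^\circ(C)\defeq g(C^\circ)$. The
faces of $C^\circ$ are the cones $(C/F)^\circ$, with transverse cones $F^\circ$.
Therefore $(g*h)^\circ=h^\circ*g^\circ$.

We regard the labels as elements of $\A$ by setting $\zeta(C)=1$,
$\aInt(C)=\alpha(C+C^\perp)$, and $\aExt(C)=\alpha(C^\vee)$. Then
$g(F,G)=g(G/F)$ for each label $g$, and $\aExt=\aInt^\circ$. With
$\alpha_-(C)\defeq\alpha(-C)$ we have
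\begin{equation}\label{eqn:classical}
  \zeta*\overline{\aInt} \ = \ \aInt_- \, , \qquad
  \overline{\nInt}*\nExt \ = \ \delta \, , \qquad
  \nInt*\nExt \ = \ \zeta \, .
\end{equation}
The last two are McMullen's relations~\cite{McM75}. The first is Sommerville's
relation, and follows from
$\sum_F(-1)^{\dim C-\dim F}[\T{F}{C}]=[\relint(-C)]$;
see~\cite[Lem.~4.1]{AS15}.

Following~\cite{KKT}, a valuation is \Def{cosimple} if it vanishes on all cones
that contain a line. The cosimple valuations on $\R^d$ form a subspace
$\V\subseteq\A$. Polarity exchanges convex unions with intersections, and
simple valuations with cosimple ones. So the functions $\aExt$ are exactly the
$g\in\V$ with $g(\{0\})=1$.

A \Def{Steinberg valuation} on a subspace $L$ is one that is both simple and
cosimple. The name refers to the role of the Steinberg module in scissors
congruence~\cite{Dupont}, which we will not need. Let $\St_n$ be the space of
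all $s\in\A_n$ such that, for each $n$-dimensional subspace $L$, the restriction
of $s$ to $L$, extended by zero to cones that are not pointed, is a Steinberg
valuation $s_L$. Put $\St\defeq\bigoplus_n\St_n$. Then $\St_0=\R\delta$, the space
$\St_1$ consists of the odd functions on rays, and $\St^\circ=\St$.

The next lemma is a relative of~\cite[Thm.~7.1]{BMS} and of the compatibility of
convolution with subdivisions in~\cite{GPZ,ArdilaSanchez}.

\begin{lem}\label{lem:module}
  If $s\in\St_n$ and $g\in\V$, then $s*g\in\V$.
\end{lem}
\begin{proof}
  Let $\pi_L$ be the orthogonal projection along $L$. For any cone $C$ consider
  $\sum_L s_L(C\cap L)\,g(\pi_LC)$, summed over the $n$-dimensional subspaces. If
  the term of $L$ is nonzero, then $\pi_LC$ is pointed, so $C\cap L$ is a face of
  $C$. Moreover this face is pointed and spans $L$. Hence the sum is finite,
  equals $(s*g)(C)$ if $C$ is pointed, and is zero otherwise.

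  It remains to show that each term is a valuation. Both
  $\sigma(C)=s_L(C\cap L)$ and $\gamma(C)=g(\pi_LC)$ are valuations. For a convex
  union $C=C_1\cup C_2$ it follows that
  \begin{multline*}
    \sigma\gamma(C)+\sigma\gamma(C_1\cap C_2)-\sigma\gamma(C_1)-\sigma\gamma(C_2)\\
    = \ \bigl(\sigma(C)-\sigma(C_1)\bigr)\bigl(\gamma(C)-\gamma(C_2)\bigr)
    +\bigl(\sigma(C)-\sigma(C_2)\bigr)\bigl(\gamma(C)-\gamma(C_1)\bigr) \, .
  \end{multline*}
  If $\sigma(C)\ne\sigma(C_1)$, there is a point $x\in(C\cap L)\setminus C_1$. For
  $y\in C$ and small $\epsilon>0$ we then have $x+\epsilon y\in C_2$, so
  $\pi_LC=\pi_LC_2$. Thus the first product vanishes, and by symmetry so does the
  second.
\end{proof}

\begin{prop}\label{prop:torsor}
  The space $\St$ is a subalgebra of $\A$. For each cone angle $\beta$, the
  equivalent equations
  \[
    \aInt \ = \ \bInt*s \qquad\text{and}\qquad \aExt \ = \ s^\circ*\bExt
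  \]
  define a bijection between the cone angles $\alpha$ and the elements $s\in\St$
  with $s^{(0)}=\delta$.
\end{prop}
\begin{proof}
  If $g\in\V$ vanishes in degrees below $n$, then restricting $g$ to
  $n$-dimensional subspaces shows that $g^{(n)}\in\St_n$. By
  Lemma~\ref{lem:module}, $g-g^{(n)}*\bExt$ lies in $\V$, and it vanishes in
  degrees up to $n$. Induction gives $\V=\St*\bExt$. Since $\bExt$ is
  invertible, this is the claimed bijection. For $s\in\St_m$ and $s'\in\St_n$,
  the first remark applied to $s*s'*\bExt\in\V$ gives $s*s'\in\St_{m+n}$.
\end{proof}

\section{Mixed flag-angles}\label{sec:mixed}

We now determine the linear relations among mixed flag-angles, first for an
arbitrary family of cone angles and then in the explicit form of
Theorem~\ref{thm:mixed}. For $g\in\A$ define a function on $d$-polytopes by
\[
  I(g)(P) \ \defeq \ \sum_{F\subseteq P} g(P/F) \, .
\]
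The mixed flag-angle with labels $g_j$ and step lengths $n_j$ is
$I(g_1^{(n_1)}*\dots*g_k^{(n_k)})$. If $0\in S$, we apply to the face $F_2$ (to
$P$ if $k=1$) the equation in~\eqref{eqn:global} that matches $g_1$. This
replaces the sum over the vertices $F_1$ by mixed flag-angles with
$0\notin S$. So only words of degree less than $d$ are needed.

Fix a cone angle $\beta$, and let $\B\subseteq\A$ be the graded subalgebra
generated by $\St$ and the $\bInt^{(n)}$. By Proposition~\ref{prop:torsor} it
contains every $\aInt$. By~\eqref{eqn:classical} it contains $\nExt$, because the
inverse of $\overline{\nInt}$ is a finite geometric series. Hence it also
contains $\zeta$ and every $\aExt$.

A \Def{pattern} is a sequence $p=(r_0,n_1,r_1,\dots,n_k,r_k)$ of integers with
$k\ge0$, $r_j\ge0$, and $n_j\ge1$. Its \Def{degree} is the sum of its entries. We
define a linear map $\theta\mapsto\langle\theta\rangle_p$ on
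$\St_{r_0}\otimes\dots\otimes\St_{r_k}$ by
\[
  \langle s_0\otimes\dots\otimes s_k\rangle_p \ \defeq \
  s_0*\bInt^{(n_1)}*s_1*\dots*\bInt^{(n_k)}*s_k \, .
\]
As $\St$ is an algebra, these elements span $\B$. We have thus rewritten an
arbitrary linear combination of mixed flag-angles, by explicit substitutions, as
$I(g)$ with
\begin{equation}\label{eqn:normal}
  g \ = \ \sum_{\deg p<d}\langle\theta_p\rangle_p \, .
\end{equation}
We view $s_0\otimes\dots\otimes s_k$ as the function
$(C_0,\dots,C_k)\mapsto\prod_j s_j(C_j)$. A tensor is \Def{null} in a subspace
$U$ if it vanishes on all tuples of pairwise orthogonal pointed cones in $U$.

\begin{thm}\label{thm:normal}
  For $g$ as in~\eqref{eqn:normal}, the following are equivalent:
  \begin{enumerate}
    \item[\rm (a)] $I(g)(P)=0$ for all $d$-polytopes $P$;
    \item[\rm (b)] $g=0$;
    \item[\rm (c)] every $\theta_p$ is null in $\R^d$.
  \end{enumerate}
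\end{thm}

The proof removes the last two factors of a word with the help of the following
lemma. We extend elements of $\A$ linearly to the spaces $K_j$.

\begin{lem}\label{lem:test}
  Let $Q$ be a pointed cone, $M\supset Q$ a subspace of dimension $\dim Q+n$
  with $n\ge1$, and $C\subseteq M^\perp$ a pointed cone of dimension $r$. There
  is a formal linear combination $X$ of pointed cones spanning $M+\lin C$ such
  that for all $h\in\A$:
  \begin{enumerate}
    \item[\rm (i)] $(h*s)(X)=0$ if $s\in\St_{r'}$ with $r'>r$;
    \item[\rm (ii)] if $s\in\St_r$, then $(h*\bInt^{(n')}*s)(X)$ equals
      $h(Q)\,s(C)$ for $n'=n$ and is zero for $n'>n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $Q\ne\{0\}$, let $\Sigma$ be the subdivision of $D$ from
  Lemma~\ref{lem:isolate}, and let $x$ be the sum of its maximal cones minus
  $e_D$. If $Q=\{0\}$, let $\Sigma$ be a fan of orthants filling $M$, call all its
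  cones interior, and let $x$ be the sum of its maximal cones. Write
  $x=\sum_Gc_Ge_G$. In both cases all proper faces of the cones $G$ belong to
  $\Sigma$. For $F\in\Sigma$ with $\dim F<\dim M$ we have, almost everywhere in
  the nonzero space $M\cap F^\perp$,
  \begin{equation}\label{eqn:star}
    \sum_{G\,:\,F\text{ is a face of }G}c_G\,[G/F] \ = \
    \begin{cases}
      [M\cap F^\perp] & \text{if $F$ is interior,}\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  Put $X\defeq\sum_Gc_G\,e_{G+C}$. The faces of the orthogonal sum $G+C$ are the
  sums $F+F'$ of faces, with transverse cones $G/F+C/F'$. So for
  $s\in\St_{r'}$,
  \[
    (h*s)(X) \ = \ \sum_{F,F'}h(F+F')
    \sum_{G\,:\,F\text{ is a face of }G}c_G\,s(G/F+C/F') \, .
  \]
  If $\dim F<\dim M$, the inner sum vanishes by~\eqref{eqn:star}, because
  Steinberg valuations are simple and cosimple. In the other terms $F=G$, and
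  $s(C/F')$ vanishes unless $\dim F'=r-r'$. This proves (i), and shows that
  $(h*s)(X)=h(x)\,s(C)$ if $r'=r$. Finally, \eqref{eqn:star} and
  $\beta(\R^d)=1$ show that $(h*\bInt^{(n')})(x)$ is the sum of $h(F)$ over the
  interior cones $F$ of dimension $\dim M-n'$. For $n'=n$ the only such cone is
  $Q$, and for $n'>n$ there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
  The map $C\mapsto C+C^\perp$ is a bijection from pointed cones to
  $d$-dimensional cones, and it takes $P/F$ to $\T{F}{P}$. Since $g^{(d)}=0$,
  the equivalence of (a) and (b) is Theorem~\ref{thm:local}(ii). The successive
  transverse cones of a chain of faces are pairwise orthogonal. So if $\theta_p$
  is null in $U$, then $\langle\theta_p\rangle_p$ vanishes on the cones in $U$.
  In particular, (c) implies (b).

  For the converse we prove the following by induction on $m$: if
  $\dim U\ge m$ and $\sum_{\deg p=m}\langle\theta_p\rangle_p$ vanishes on all
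  pointed cones in $U$, then each $\theta_p$ is null in $U$. Discard the patterns
  whose tensors are null in $U$, and suppose that some remain. The pattern $(m)$
  cannot be the only one, since $\langle\theta\rangle_{(m)}=\theta$. This also
  settles $m=0$. Among the remaining patterns with $k\ge1$, let $(r,n)$ be the
  lexicographically smallest value of $(r_k,n_k)$. Note that $r<m$.

  Let $C\subseteq U$ be a pointed cone of dimension $r$, and put
  $U'=U\cap C^\perp$. Any pointed cone $Q\subseteq U'$ of dimension $m-r-n$ lies
  in a subspace $M\subseteq U'$ of dimension $m-r$. We evaluate our sum on the
  element $X$ of Lemma~\ref{lem:test}. Only the remaining patterns of the form
  $p=(p',n,r)$ contribute, and we obtain
  \[
    \sum_{p=(p',n,r)}\bigl\langle\theta_p(\,\cdot\,,C)\bigr\rangle_{p'}(Q)
    \ = \ 0 \, .
  \]
  As $Q$ is arbitrary, the induction hypothesis shows that each
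  $\theta_p(\,\cdot\,,C)$ is null in $U'$. As $C$ is arbitrary, these $\theta_p$
  are null in $U$, a contradiction.
\end{proof}

Taking $\beta=\alpha$ and patterns with all $r_j=0$ shows that the $\aInt_S$ with
$0\notin S$ are linearly independent. Applying $g\mapsto g^\circ$ in (b) gives the
same for the $\aExt_S$. This recovers the dimension count
in~\cite[Thm.~1.4]{BMS} without zonotopes.

\begin{cor}\label{cor:even}
  For a cone angle $\alpha$ the following are equivalent:
  \begin{enumerate}
    \item[\rm (a)] $\alpha(C)=\alpha(-C)$ for every cone $C$ that contains a line;
    \item[\rm (b)] on $d$-polytopes, every flag number is a linear combination
      of the $\aInt_S$;
    \item[\rm (c)] on $d$-polytopes, every face number is a linear combination
      of the $\aInt_S$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Write $\aInt_-=\aInt*s$ with $s\in\St$. Condition (a) says that $s^{(n)}=0$
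  for $1\le n<d$. By~\eqref{eqn:classical} we have
  $\zeta*\overline{\aInt}=\aInt*s$. Under (a), each $\zeta^{(n)}$ with $n<d$ is
  therefore a polynomial in the $\aInt^{(j)}$, which gives (b). Clearly (b)
  implies (c).

  Assume (c), and take $\beta=\alpha$. Since $f_{d-n}=I(\zeta^{(n)})$,
  Theorem~\ref{thm:normal} shows that $\zeta^{(n)}$ is a polynomial in the
  $\aInt^{(j)}$ for $1\le n<d$. Then so is $s^{(n)}$. But $s^{(n)}$ belongs to
  the pattern $(n)$, whereas monomials in the $\aInt^{(j)}$ of positive degree
  belong to patterns with $k\ge1$. By Theorem~\ref{thm:normal} again,
  $s^{(n)}=0$.
\end{proof}

For $\alpha=\nu$, statement (b) is implicit in~\cite{McM75}. On zonotopes it
amounts to the theorem of Bayer and Sturmfels~\cite{BS} that the lattice of
flats determines the flag-vector.

To prove Theorem~\ref{thm:mixed} we need cone angles with no accidental
relations. By Proposition~\ref{prop:torsor}, choosing a family $\Fam$ is the same
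as choosing elements $s_\alpha\in\St$ with $s_\alpha^{(0)}=\delta$ and setting
$\aInt=\nInt*s_\alpha$. We call the symbols $s_\alpha^{(n)}$ for $n\ge1$ and
$(s_\alpha^{(n)})^\circ$ for $n\ge2$ the \Def{Steinberg letters}. The omitted
symbol is redundant, as $(s_\alpha^{(1)})^\circ=-s_\alpha^{(1)}$.

\begin{lem}\label{lem:free}
  The $s_\alpha$ can be chosen so that the words of degree less than $d$ in the
  Steinberg letters and the $\nInt^{(n)}$, $n\ge1$, are linearly independent in
  $\A$.
\end{lem}
\begin{proof}
  Each of these finitely many words has the form
  $w_0*\nInt^{(n_1)}*w_1*\dots*\nInt^{(n_k)}*w_k$, where the $w_i$ are possibly
  empty words in the Steinberg letters. By Theorem~\ref{thm:normal} with
  $\beta=\nu$, it suffices to find for each word pairwise orthogonal cones
  $C_0,\dots,C_k$ such that $w_i(C_i)=1$ and all other words in the Steinberg
  letters vanish on $C_i$.

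  Call a simplicial cone \emph{acute} if the inner products of its distinct unit
  generators all equal the same $c\in(0,1)$. Faces of acute cones are acute. So
  are transverse cones, as projecting along a generator replaces $c$ by
  $c/(1+c)$. No two nonzero faces of an acute cone are orthogonal.

  For an acute cone $E$ of dimension $n\ge1$, let $\rho_1,\dots,\rho_n$ be the
  successive transverse cones of a complete flag of faces. Let $o_j\in\St_1$ be
  $\pm1$ on $\pm\rho_j$ and zero on all other rays. Then
  $\tau_E\defeq o_1*\dots*o_n\in\St_n$ is supported on cones spanning $\lin E$,
  and $\tau_E(E)=1$. If $n\ge2$, every ray of $E^\circ$ is orthogonal to some
  generator of $E$, while $\rho_1$ is not. Hence $\tau_E(E^\circ)=0$.

  For each word choose pairwise orthogonal acute cones $C_i$ of dimension
  $\deg w_i$. The subspaces $\lin(G/F)$, for faces $F\subsetneq G$ of a cone
  $C_i$, are nonzero and proper. After rotating the tuples generically and
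  independently, no such subspace arises from two different cones of the whole
  collection. If $w_i=x_1*\dots*x_m$, choose a chain of faces
  $\{0\}=F_0\subset\dots\subset F_m=C_i$ such that $E_j=F_j/F_{j-1}$ has
  dimension $\deg x_j$. We say that $E_j$ and its span are \emph{marked} by the
  letter $x_j$. The marked subspaces are pairwise distinct. Define
  \[
    s_\alpha^{(n)} \ \defeq \ \sum_{E\text{ marked by }s_\alpha^{(n)}}\tau_E
    \ + \sum_{E\text{ marked by }(s_\alpha^{(n)})^\circ}\tau_E^\circ \, .
  \]
  On a marked cone, the letter that marks it is $1$ and all other Steinberg
  letters are $0$. On a cone whose span is not marked, all of them are $0$.

  It remains to see that the chosen chain is the only one from $\{0\}$ to $C_i$
  whose transverse cones all have marked spans. These spans must be among the
  pairwise orthogonal spaces $\lin E_1,\dots,\lin E_m$. Suppose that such a chain
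  agrees with the chosen one up to $F_{j-1}$. Its next transverse cone is a
  nonzero face of the acute cone $C_i/F_{j-1}$, and so is not orthogonal to the
  face $E_j$. It therefore spans $\lin E_j$ and equals $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
  We have seen that~\eqref{eqn:global} removes $0$ from $S$. The first identity
  in~\eqref{eqn:step} removes exterior labels from steps of length one. For even
  $n$, the second reads
  $2\zeta^{(n)}=\sum_{j=1}^{n-1}(-1)^{j-1}\zeta^{(j)}*\zeta^{(n-j)}$, and by
  induction it removes the label $\zeta$ from steps of even length. This
  reduction does not depend on the family.

  Now choose the family as in Lemma~\ref{lem:free}. By
  Proposition~\ref{prop:torsor} and~\eqref{eqn:classical}, modulo words with at
  least two letters,
  \[
    \aInt^{(n)}\equiv\nInt^{(n)}+s_\alpha^{(n)} \, ,\qquad
    \aExt^{(n)}\equiv(s_\alpha^{(n)})^\circ-(-1)^n\nInt^{(n)} \, ,\qquad
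    \zeta^{(n)}\equiv\bigl(1-(-1)^n\bigr)\nInt^{(n)} \, .
  \]
  The steps allowed in a reduced mixed flag-angle are $\aInt^{(n)}$ for $n\ge1$,
  $\aExt^{(n)}$ for $n\ge2$, and $\zeta^{(n)}$ for odd $n$. Their linear parts are
  linearly independent. Consider a nontrivial linear combination of products of
  allowed steps, of degree less than $d$, and let $k$ be the least number of
  factors that occurs. The $k$-letter part of its expansion is a nontrivial
  combination of tensor products of independent linear forms, so it is nonzero.
  By Lemma~\ref{lem:free} the combination is nonzero in $\A$, and by
  Theorem~\ref{thm:normal} its image under $I$ is nonzero.

  Counted by length, the allowed steps have the generating function
  $a(t)=\frac{2qt}{1-t}-qt+\frac{t}{1-t^2}$. Reduced mixed flag-angles
  correspond to sequences of allowed steps of total length at most $d-1$. Their
  number is the coefficient of $t^{d-1}$ in $1/\bigl((1-t)(1-a(t))\bigr)$, which
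  simplifies to the stated function.
\end{proof}

\section{Flag-Whitney numbers and polynomial relations}\label{sec:poly}

It remains to prove Theorem~\ref{thm:poly}. By a matroid we mean the matroid of
a finite list of nonzero real vectors. This class is closed under direct sums
and, by generic projection, under truncation. For a finite set $S$ of positive
integers, the \Def{flag-Whitney number} $W_S(\Mat)$ counts the chains of flats
of $\Mat$ with rank set $S$. With $[n]=\{1,\dots,n\}$, we use the following
results from~\cite[Thms.~1.4, 1.5, and~6.1]{BMS}.
\begin{enumerate}
  \item[(Z1)] The interior flag-angle vectors of $d$-zonotopes have the same
    affine hull as those of all $d$-polytopes, and likewise for exterior
    flag-angle vectors.
  \item[(Z2)] For a $d$-zonotope with matroid $\Mat$, both flag-angle vectors
    are fixed linear functions of $(W_S(\Mat))_{S\subseteq[d-1]}$.
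  \item[(Z3)] The functions $W_S$, $S\subseteq[n]$, are linearly independent on
    matroids of rank $n+1$.
\end{enumerate}
In (Z2), the interior flag-angles are given in~\cite{BMS} as signed sums of
products of M\"obius function values along chains. Hall's formula turns these
into linear combinations of the $W_S$.

For $S=\{i_1<\dots<i_k\}$ consider the monomial quasisymmetric function
\[
  m_S \ \defeq \ \sum_{j_1<\dots<j_k}
  z_{j_1}^{i_1}z_{j_2}^{i_2-i_1}\cdots z_{j_k}^{i_k-i_{k-1}}
\]
of degree $\max S$, with $m_\varnothing=1$. The $m_S$ form a basis of a graded
commutative algebra. Adapting a construction of Ehrenborg~\cite{Ehrenborg}, we
put
\[
  \Phi(\Mat) \ \defeq \ \sum_S W_S(\Mat)\,m_S \ = \
  \sum_{\varnothing=X_0\subseteq X_1\subseteq\cdots}\ \prod_{j\ge1}
  z_j^{\rk X_j-\rk X_{j-1}} \, ,
\]
where the second sum is over all weakly increasing sequences of flats. That
expression shows that $\Phi(\Mat\oplus\Mat')=\Phi(\Mat)\Phi(\Mat')$. Let $R$ be
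the algebra of quasisymmetric functions modulo those of degree at least $d$, and
let $R_+$ be its part of positive degree. From now on we view $\Phi(\Mat)$ in
$1+R_+$. The maps $\exp:R_+\to1+R_+$ and $\log$ are mutually inverse polynomial
bijections.

\begin{lem}\label{lem:log}
  The elements $\log\Phi(\Mat)$ span $R_+$.
\end{lem}
\begin{proof}
  Let $1\le n<d$, let $\Mat$ have rank $n+1$, and let $\Mat'$ be its truncation
  to rank $n$. Then $\Phi(\Mat)$ and $\Phi(\Mat')$ agree in degrees below $n$. So
  $\log\Phi(\Mat)-\log\Phi(\Mat')$ vanishes in those degrees, and its part of
  degree $n$ is
  \[
    \sum_{S\subseteq[n-1]}\bigl(W_{S\cup\{n\}}(\Mat)-W_S(\Mat)\bigr)\,
    m_{S\cup\{n\}} \, .
  \]
  By (Z3), the coefficients are linearly independent functions of $\Mat$. Hence
  these elements span the degree $n$ part of $R$. Downward induction on $n$
  finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
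  Let $\pi$ be a polynomial function on $1+R_+$ that vanishes on $\Phi(\Mat)$
  for all $\Mat$ of rank $d$. Truncation to rank $d$ does not change $\Phi(\Mat)$
  in $R$, so the same holds for all $\Mat$ of rank at least $d$. Fix $\Mat_0$ of
  rank $d$, and choose $\Mat_1,\dots,\Mat_N$ so that the $\log\Phi(\Mat_i)$ span
  $R_+$. The expression
  \[
    \pi\Bigl(\Phi(\Mat_0)\exp\sum_{i=1}^Nt_i\log\Phi(\Mat_i)\Bigr)
  \]
  is a polynomial in $t_1,\dots,t_N$. For nonnegative integers $t_i$, the
  argument of $\pi$ is the value of $\Phi$ on the direct sum of $\Mat_0$ and
  $t_i$ copies of each $\Mat_i$. So this polynomial vanishes identically. As $t$
  ranges over $\R^N$ the argument covers $1+R_+$, whence $\pi=0$.

  Thus the vectors $(W_S(\Mat))_{S\subseteq[d-1]}$ of $d$-zonotopes are Zariski
  dense in the hyperplane $W_\varnothing=1$. A linear image of a Zariski dense
  subset of an affine space is Zariski dense in its own affine hull. The claims
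  on flag-angles now follow from (Z2) and (Z1), and those on angle vectors by a
  coordinate projection.
\end{proof}

\begin{rem}
  For $\Fam=\{\nu\}$, all mixed flag-angles are linear in the $\nInt_S$
  by~\eqref{eqn:classical}, so Theorem~\ref{thm:poly} gives all polynomial
  relations among them. For general cone angles the theorem does not extend to
  mixed flag-angles. Let $\aInt=\nInt*(\delta+o)$, where $o\in\St_1$ is $\pm1$ on
  two opposite rays and zero on all others. Then $\aInt_{d-1}-\frac12f_{d-1}$
  takes exactly the values $-1,0,1$. It satisfies a cubic equation but is not
  constant.
\end{rem}

\end{document}
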